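\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\dfh}{\dot{\mathfrak h}}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rd}{\mathrm d}
\newcommand{\rk}{\mathrm k}
\newcommand{\vm}{{\bm m}}
\newcommand{\vn}{{\bm n}}
\newcommand{\vp}{{\bm p}}
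\newcommand{\vq}{{\bm q}}
\newcommand{\vo}{{\bm 0}}
\newcommand{\cat}{\vartheta_{\mathrm{fin}}^\times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Integrable modules for toroidal EALAs]{A short proof of the
classification of integrable modules for nullity $2$ toroidal extended affine
Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Li and Tan which
classifies the irreducible integrable modules, with finite dimensional weight
spaces and non-trivial action of the core, over a nullity $2$ toroidal extended
affine Lie algebra. The proof needs no vertex operators, no Garland identities
and no earlier classification of uniformly bounded modules or jet modules.
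\end{abstract}
\maketitle

\section{Introduction}

Extended affine Lie algebras (EALAs) generalize the finite dimensional simple
Lie algebras and the affine Kac--Moody algebras, which are the EALAs of nullity
$0$ and $1$; see \cite{AABGP}. Irreducible integrable modules with finite
dimensional weight spaces were classified for affine algebras by Chari and
Pressley \cite{C,CP}, and for toroidal Lie algebras by Eswara Rao \cite{E1}. A
toroidal EALA $\wt\fg$ is built from a toroidal Lie algebra $\wt\fg_c$, its
core, by adjoining the divergence zero vector fields on the torus.

In nullity $2$, the irreducible integrable $\wt\fg$-modules with finite
dimensional weight spaces and non-trivial $\wt\fg_c$-action were determined by
Chen, Li and Tan \cite{CLT2}. Those of zero central charge are modules of tensor
fields. Those of non-zero central charge are, in suitable coordinates, highest
weight modules with an exp-polynomial highest weight. Related classifications
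have since been obtained for twisted algebras and higher nullity \cite{ESB,TB},
for Hamiltonian and skew symmetric EALAs \cite{E3,EC}, and for quasi-finite
modules \cite{P}. Our aim is to reprove the theorem of \cite{CLT2}, including
the integrability and finiteness of the modules on its list, from textbook facts
alone. The statements in Section~\ref{sec3} are theirs.

The proof in \cite{CLT2} for zero central charge has four stages. The center of
the core is shown to act trivially, by Garland type identities and an induction
on products of central elements. The highest weight space is shown to be
uniformly bounded. The loop algebra of the Cartan subalgebra is shown to act
associatively on it, by extending the computations of Guo and Liu \cite{GL}.
Finally, the classification of jet modules \cite{GL,BT} is quoted. The last two
stages remain the method of the recent paper \cite[Section~3]{M}.

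We replace the first three stages by one lemma. Let $\CA$ be the associative
algebra of operators that the core induces on the highest weight space. By
$\fsl_2$-theory this space has finite length as a graded $\CA$-module, and it
follows that \emph{every non-zero homogeneous central element of $\CA$ is
invertible} (Lemma~\ref{key}). A single trace then shows that the center of the
core acts trivially, and the associative action appears as a logarithmic
derivative. We also prove the fourth stage, by a short argument with Poisson
brackets which avoids the theory of polynomial modules
(Proposition~\ref{jet}).

For non-zero central charge, our determination of the highest weight follows
\cite{CLT2}, except that we pass to an ungraded quotient and so need not
decompose a loop module. The existence of the modules is deduced in \cite{CLT2}
from the vertex operator construction of \cite{CLT1} and a theorem on the
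Virasoro-like algebra. We observe instead that, after one family of generators
is rescaled, all structure constants are polynomial. The finite rank argument
of Berman--Billig \cite{BB} and Billig--Zhao \cite{BZ} then applies directly.

Several other ingredients are borrowed, although we prove what we use. Minuscule
weights and the passage from graded to ungraded modules play the same role as in
\cite{C,CP,E1}. The alternative ``injective or locally nilpotent'' is used in
\cite{GLZ,GL}. The stability of a nilradical under derivations is classical. The
operators $D_{\vm}$ of Subsection~\ref{sec43} are standard in the theory of jet
modules \cite{E2,B,GL}. Finding an associative ideal inside a Lie ideal is
Herstein's idea \cite{He}; see \cite{AA} for Poisson algebras.

Section~\ref{sec2} fixes notation. Section~\ref{sec3} states the classification,
Theorem~\ref{main}, and reduces it to two theorems on highest weight modules.
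These are proved in Sections~\ref{sec4} and~\ref{sec5}. We work over $\C$, and
$\N=\{0,1,2,\dots\}$.

\section{Toroidal extended affine Lie algebras of nullity $2$}\label{sec2}

Here we recall the algebra and list the standard facts on which the proof rests.

\subsection{The algebra $\wt\fg$}
Let $\dg$ be a finite dimensional simple Lie algebra with Cartan subalgebra
$\dfh$, simple roots $\al_1,\dots,\al_\ell$ and highest root $\theta$. Normalize
its invariant form by $\langle\theta,\theta\rangle=2$, and choose root vectors
with $[x_\al,x_{-\al}]=\al^\vee$. Put $\CR=\C[t_0^{\pm1},t_1^{\pm1}]$, and write
\[
t^{\vm}=t_0^{m_0}t_1^{m_1},\qquad x(\vm)=t^{\vm}\ot x\quad(x\in\dg),\qquad
\vm\wedge\vn=m_0n_1-m_1n_0 .
\]
Let $\CK$ be spanned by the symbols $t^{\vm}\rk_0,t^{\vm}\rk_1$ $(\vm\in\Z^2)$,
subject to $m_0t^{\vm}\rk_0+m_1t^{\vm}\rk_1=0$. Let $\CS$ be spanned by
$\rd_i=t_i\partial/\partial t_i$ $(i=0,1)$ and the vector fields
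$\rd(\vm)=m_0t^{\vm}\rd_1-m_1t^{\vm}\rd_0$. For $\vm\ne\vo$ define
$\rk(\vm)\in\CK$ by $t^{\vm}\rk_0=m_1\rk(\vm)$ and $t^{\vm}\rk_1=-m_0\rk(\vm)$.
Set $\rk(\vo)=0$ and
\[
\kappa(\vm,\vn)=\sum_{i=0,1}m_it^{\vm+\vn}\rk_i
=(\vm\wedge\vn)\,\rk(\vm+\vn)+\delta_{\vm+\vn,\vo}\,(m_0\rk_0+m_1\rk_1).
\]

Fix $\mu\in\C$. The toroidal EALA is the space
$\wt\fg=(\CR\ot\dg)\oplus\CK\oplus\CS$ with the brackets of
\cite[Section~2.1]{CLT2}, which in our notation are
\begin{equation}\label{br}
\begin{aligned}
{}[x(\vm),y(\vn)]&=[x,y](\vm+\vn)+\langle x,y\rangle\,\kappa(\vm,\vn),\\
[\rd(\vm),x(\vn)]&=(\vm\wedge\vn)\,x(\vm+\vn),\\
[\rd(\vm),\rk(\vn)]&=\kappa(\vm,\vn),\\
[\rd(\vm),\rd(\vn)]&=(\vm\wedge\vn)\,\rd(\vm+\vn)
   +\mu\,(\vm\wedge\vn)^2\kappa(\vm,\vn).
\end{aligned}
\end{equation}
In addition, $\rd_0,\rd_1$ are the degree derivations of the $\Z^2$-grading,
$\rk_0,\rk_1$ are central, and $\CK$ is central in the core
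$\wt\fg_c=(\CR\ot\dg)\oplus\CK$. The core is an ideal of $\wt\fg$, and as a Lie
algebra it is generated by the $x_\al(\vm)$.

The group $\mathrm{SL}_2(\Z)$ acts on $\wt\fg$ by automorphisms. A matrix $A$
replaces $\vm$ by $A\vm$ in $x(\vm)$, $\rk(\vm)$, $\rd(\vm)$ and
$m_0\rk_0+m_1\rk_1$, and acts contragrediently on $\C\rd_0\oplus\C\rd_1$.
Twisting a module by such an automorphism is a \emph{change of coordinates}.

\subsection{Integrable modules}
A $\wt\fg$-module is \emph{integrable} if it is a sum of weight spaces for
$\dfh\oplus\C\rk_0\oplus\C\rk_1\oplus\C\rd_0\oplus\C\rd_1$ and every
$x_\al(\vm)$ acts locally nilpotently. As in \cite{CLT2}, $\cat$ is the class of
integrable modules with finite dimensional weight spaces on which $\wt\fg_c$
acts non-trivially. We shall use three standard facts.

\begin{enumerate}
\item[(F1)] Let $(e,h,f)$ be an $\fsl_2$-triple acting integrably. The
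eigenvalues of $h$ are integers. For $0\le j\le N$, the operator $f^j$ is
injective on the $N$-eigenspace of $h$, and $e^j$ is injective on the
$(-N)$-eigenspace.
\item[(F2)] An integrable $\dg$-module with finite dimensional weight spaces is
finite dimensional. Indeed, it is a direct sum of finite dimensional irreducible
modules, each of which has a weight in the finite set of minimal dominant
weights \cite[Sections 13 and 21]{Hu}.
\item[(F3)] If $\dim U<\infty$, a Lie subalgebra of $\fsl(U)$ acting irreducibly
on $U$ has no non-zero solvable ideal \cite[Section 19.1]{Hu}.
\end{enumerate}
We apply (F1) to the triples
\begin{equation}\label{triple}
\Big(x_\al(\vm),\ \
\al^\vee+\tfrac{2}{\langle\al,\al\rangle}(m_0\rk_0+m_1\rk_1),\ \
x_{-\al}(-\vm)\Big).
\end{equation}

Let $V\in\cat$ be irreducible. Then $\rk_0,\rk_1$ act by scalars $c_0,c_1$,
which are integers by (F1). The pair $(c_0,c_1)$ is the \emph{central charge}
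of $V$. Choose a joint eigenvalue $\bm\gamma'\in\C^2$ of $(\rd_0,\rd_1)$ on $V$.
Then $V=\bigoplus_{\vm\in\Z^2}V(\vm)$, where $V(\vm)$ is the joint eigenspace
for $\bm\gamma'+\vm$. By (F2), each $V(\vm)$ is finite dimensional. We write
$V(\vm)_\nu$ for its $\dfh$-weight spaces.

\section{Classification of the irreducible integrable modules}\label{sec3}

We describe the two families of modules and reduce the classification to the
case of highest weight modules.

\subsection{Highest weight modules of type I}
Write $\wt\fg=\wt\fg^-\oplus\wt\fg^0\oplus\wt\fg^+$, where $\wt\fg^\pm$ is
spanned by the $x_{\pm\al}(\vm)$ with $\al>0$, and
$\wt\fg^0=(\CR\ot\dfh)\oplus\CK\oplus\CS$.

\begin{dfn}
An irreducible weight module $V$ is a \emph{highest weight module of type I} if
$\rk_0$ and $\rk_1$ act as zero and $\wt\fg^+$ kills some non-zero $\dfh$-weight
space $T$ of $V$. We call $T$ the \emph{top} of $V$.
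\end{dfn}

The top is an irreducible $\wt\fg^0$-module. For if $T'\ne0$ is a submodule,
then $V=\U(\wt\fg^-)T'$ by the PBW theorem, and comparing weights gives $T'=T$.
The module induced from $T$ has a unique maximal submodule, namely the sum of
the submodules that meet $T$ trivially. Thus $V$ is determined by its top, and
we write $V=V(T)$.

Let $U$ be a finite dimensional irreducible $\fsl_2$-module, let
$V_{\dg}(\lambda)$ be the irreducible $\dg$-module with dominant integral
highest weight $\lambda\ne0$, and let $\bm\gamma,\bm\gamma'\in\C^2$. Put
\[
M(\vm)=\begin{pmatrix}-m_0m_1&m_0^2\\-m_1^2&m_0m_1\end{pmatrix}\in\fsl_2 .
\]
On $\CR\ot U\ot V_{\dg}(\lambda)$ let $\CK$ act as zero, and set
\begin{equation}\label{tensor}
\begin{aligned}
x(\vm)(t^{\vn}\ot u\ot v)&=t^{\vm+\vn}\ot u\ot xv,\\
\rd_i(t^{\vn}\ot u\ot v)&=(n_i+\gamma_i')\,t^{\vn}\ot u\ot v,\\
\rd(\vm)(t^{\vn}\ot u\ot v)
&=t^{\vm+\vn}\ot\big(M(\vm)+\vm\wedge(\bm\gamma+\vn)\big)u\ot v.
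\end{aligned}
\end{equation}
Denote by $T_{U,\lambda,\bm\gamma,\bm\gamma'}\cong\CR\ot U$ the subspace of
$\dfh$-weight $\lambda$.

\begin{thm}\label{hw1}
The formulas \eqref{tensor} define an irreducible module
$V(T_{U,\lambda,\bm\gamma,\bm\gamma'})$ of type I in $\cat$. Every irreducible
highest weight module of type I in $\cat$ is isomorphic to one of these.
\end{thm}

\subsection{Highest weight modules of type II}
The subalgebra $\fg=(\C[t_0^{\pm1}]\ot\dg)\oplus\C\rk_0\oplus\C\rd_0$ is an
affine Kac--Moody algebra. It has Cartan subalgebra
$\fh=\dfh\oplus\C\rk_0\oplus\C\rd_0$ and simple roots $\al_0,\dots,\al_\ell$,
with $\al_0^\vee=\rk_0-\theta^\vee$. The non-zero $\fh$-weights of $\wt\fg$ are
the roots of $\fg$. Sorting them by sign gives
$\wt\fg=\wt\fg_-\oplus\wt\CH\oplus\wt\fg_+$, where
\[
\wt\CH=\wh\CH\oplus\C\rd_1,\qquad
\wh\CH=\C\rk_1\oplus\bigoplus_{n\in\Z}
\big((t_1^n\ot\dfh)\oplus\C t_1^n\rk_0\oplus\C t_1^n\rd_0\big).
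\]
We grade $\wh\CH=\bigoplus_n\wh\CH_n$ by $\rd_1$. By \eqref{br},
$[\wh\CH,\wh\CH]=\C\rk_1$.

\begin{dfn}
An irreducible weight module $V$ is a \emph{highest weight module of type II} if
$\rk_1$ acts as zero and $\wt\fg_+$ kills some non-zero $\fh$-weight space of
$V$, again called the \emph{top}.
\end{dfn}

As before, the top is an irreducible $\wt\CH$-module and determines $V$.

Given $b\in\C$ and $\psi\in\wh\CH^*$ with $\psi(\rk_1)=0$, let $\wt\CH$ act on
$\C[t_1^{\pm1}]$ by
\[
y\cdot t_1^m=\psi(y)\,t_1^{m+n}\quad(y\in\wh\CH_n),\qquad
\rd_1\cdot t_1^m=(m+b)\,t_1^m .
\]
Let $L_{\psi,b}$ be the submodule generated by $1$. It is irreducible if the
monoid generated by $\{n\mid\psi(\wh\CH_n)\ne0\}$ is a group. In that case
$\wt V(\psi,b)$ denotes the irreducible module of type II with top $L_{\psi,b}$.

A function on $\Z$ is \emph{exp-polynomial} if it is a linear combination of
functions $n\mapsto n^ja^n$ with $j\in\N$ and $a\in\C^\times$. Equivalently, it
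satisfies a non-trivial linear recurrence with constant coefficients on all of
$\Z$. Consider triples $(\bm\lambda,\bm a,\varphi)$ such that, for some $k\ge1$,
\begin{enumerate}
\item[(c1)] $\bm\lambda=(\lambda_1,\dots,\lambda_k)$ consists of dominant
integral weights of $\fg$ with $\lambda_s(\rk_0)>0$;
\item[(c2)] $\bm a=(a_1,\dots,a_k)$ consists of distinct non-zero complex
numbers;
\item[(c3)] $\varphi$ is exp-polynomial and $\varphi(0)=0$.
\end{enumerate}
Define $\psi=\psi_{\bm\lambda,\bm a,\varphi}$ by $\psi(\rk_1)=0$ and, for
$h\in\dfh$,
\begin{equation}\label{psi}
\begin{aligned}
\psi(t_1^n\ot h)&=\sum_s\lambda_s(h)a_s^n,&\qquad
\psi(t_1^n\rk_0)&=\sum_s\lambda_s(\rk_0)a_s^n,\\
\psi(\rd_0)&=\sum_s\lambda_s(\rd_0),&
\psi(t_1^n\rd_0)&=\varphi(n)/n^2\quad(n\ne0).
\end{aligned}
\end{equation}
By the Vandermonde determinant, $\psi(t_1^n\rk_0)$ cannot vanish for $k$
consecutive values of $n$. So the monoid above contains integers of both signs,
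and is therefore a group.

\begin{thm}\label{hw2}
For every triple satisfying {\rm(c1)--(c3)} and every $b\in\C$, the module
$\wt V(\psi_{\bm\lambda,\bm a,\varphi},b)$ lies in $\cat$. Every irreducible
highest weight module of type II in $\cat$ is isomorphic to one of these.
\end{thm}

\begin{rem}
Condition (c1) in \cite{CLT2} asks only that $\lambda_s\ne0$. A dominant weight
of level zero contributes to \eqref{psi} only through $\psi(\rd_0)$, so it can
be absorbed into another $\lambda_s$. If all the $\lambda_s$ have level zero,
the core acts trivially. Our form of (c1) excludes just this case.
\end{rem}

\subsection{The main result}
The existence of a top is well known; see \cite{C,E1}. The following argument
covers both types.

\begin{prop}\label{top}
Let $V\in\cat$ be irreducible with central charge $(c,0)$, where $c\ge0$. Then
$V$ is of type I if $c=0$, and of type II if $c>0$.
\end{prop}

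\begin{proof}
Let $F$ be the set of $\dfh$-weights of the spaces $V(\vm)$ with $cm_0\ge0$. If
$\nu\ne0$ is a weight of such a $V(\vm)$, choose a root $\al$ with
$\nu(\al^\vee)>0$. By (F1) and \eqref{triple}, $x_{-\al}(-\vm)$ embeds
$V(\vm)_\nu$ in $V(\vo)_{\nu-\al}$. Since $\dim V(\vo)<\infty$, the set $F$ is
finite. If $c=0$, the weight space of a maximal element of $F$ is killed by
$\wt\fg^+$.

Let $c>0$. Put $B=\max_{\nu\in F}|\nu(\theta^\vee)|$ and $j=B+1$. Suppose that
$V(\vm)_\nu\ne0$ with $m_0\ge0$, and let $N=\nu(\theta^\vee)+jc>0$. By (F1),
$x_{-\theta}(-j,0)^N$ embeds $V(\vm)_\nu$ in $V(m_0-jN,m_1)_{\nu-N\theta}$. But
$(\nu-N\theta)(\theta^\vee)=-\nu(\theta^\vee)-2jc<-B$, so $\nu-N\theta\notin F$.
Hence $m_0<jN\le j(B+jc)$. We may therefore take $m_0\ge0$ maximal such that
$\bigoplus_nV(m_0,n)\ne0$. The weight space of a maximal $\dfh$-weight in this
sum is an $\fh$-weight space of $V$ killed by $\wt\fg_+$.
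\end{proof}

\begin{thm}[Chen--Li--Tan]\label{main}
Let $V$ be an irreducible integrable $\wt\fg$-module whose weight spaces are
finite dimensional.
\begin{enumerate}
\item[(i)] If the central charge is zero and $\wt\fg_cV\ne0$, then
$V\cong V(T_{U,\lambda,\bm\gamma,\bm\gamma'})$ for a finite dimensional
irreducible $\fsl_2$-module $U$, a dominant integral weight $\lambda\ne0$ of
$\dg$, and $\bm\gamma,\bm\gamma'\in\C^2$.
\item[(ii)] If the central charge is non-zero, then after a change of
coordinates $V\cong\wt V(\psi_{\bm\lambda,\bm a,\varphi},b)$ for a triple
satisfying {\rm(c1)--(c3)} and some $b\in\C$.
\end{enumerate}
Conversely, all these modules are irreducible and lie in $\cat$.
\end{thm}

\begin{proof}
In both cases $V\in\cat$, since $\rk_0,\rk_1\in\wt\fg_c$. A change of
coordinates takes any non-zero central charge to $(c,0)$ with $c>0$. Now apply
Proposition~\ref{top} and Theorems~\ref{hw1} and~\ref{hw2}.
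\end{proof}

\section{Proof of Theorem \ref{hw1}}\label{sec4}

Let $V\in\cat$ be an irreducible module of type I, with top
$T=\bigoplus_{\vp}T(\vp)$ of weight $\lambda$. The weight $\lambda$ is dominant
integral. If it were zero, then by Weyl group invariance $0$ would be the only
$\dfh$-weight of $V$, and the generators $x_\al(\vm)$ of the core would act as
zero. So $\lambda\ne0$. We first find the action of the core on $T$, and then
that of $\CS$.

\subsection{Central operators}
Let $\CA\subset\operatorname{End}T$ be the unital algebra generated by the
operators $h(\vm)$ $(h\in\dfh)$ and $\rk(\vm)$, and let $\CZ$ be its center.
Both algebras are $\Z^2$-graded and stable under $\operatorname{ad}y$ for
$y\in\wt\fg^0$.

Choose a positive root $\al$ with $N=\lambda(\al^\vee)>0$. By (F1), for every
$\vm$ the element
\[
\sigma_{\vm}=x_\al(\vm)^N\,x_{-\al}(\vo)^N\in\U(\wt\fg_c)
\]
acts on $T$ as an injective operator of degree $N\vm$. This operator lies in
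$\CA$ by the PBW theorem, because $\sigma_{\vm}$ has $\dfh$-weight zero and
$\wt\fg^+T=0$. Consequently, for any graded $\CA$-submodule $W\subset T$, the
dimension of $W(\vp)$ depends only on $\vp$ modulo $N\Z^2$. Put
\[
|W|=\sum_{\vp\in\Z^2/N\Z^2}\dim W(\vp)<\infty .
\]
If $W\subsetneq W'$, then $|W|<|W'|$. So the graded $\CA$-submodules of $T$
satisfy both chain conditions.

\begin{lem}\label{key}
Every non-zero homogeneous element of $\CZ$ is bijective on $T$. Moreover
$\dim\CZ_{\vm}\le1$ for all $\vm$; in particular $\CZ_{\vo}=\C$.
\end{lem}

\begin{proof}
Let $z\in\CZ$ and $y\in\wt\fg^0$ be homogeneous. Since $[y,z]\in\CZ$,
\[
z^{j+1}y=yz^{j+1}-(j+1)[y,z]z^j .
\]
Hence $\bigcup_j\ker z^j$ is a $\wt\fg^0$-submodule of the irreducible module
$T$. The chain $\ker z^j$ stabilizes, so $z$ is injective or nilpotent. If $z$
is injective, then $|zT|=|T|$, so $z$ is bijective.

Let $\CN$ be the set of nilpotent homogeneous elements of $\CZ$. If $z^j=0$,
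the Leibniz rule gives
\[
0=(\operatorname{ad}y)^j(z^j)\in j!\,[y,z]^j+z\CZ ,
\]
so $[y,z]\in\CN$. Thus $T'=\{v\in T\mid\CN v=0\}$ is a $\wt\fg^0$-submodule.
Let $W$ be a minimal non-zero graded $\CA$-submodule of $T$. For $z\in\CN$, the
graded $\CA$-submodule $W\cap\ker z$ is non-zero, hence equal to $W$. So
$W\subset T'$. Therefore $T'=T$, that is, $\CN=\{0\}$.

Finally, let $z,z'\in\CZ_{\vm}$ with $z\ne0$. The operator $z^{-1}z'$ has an
eigenvalue $c$ on any non-zero $T(\vp)$. Then $z'-cz$ is not injective, so it is
zero.
\end{proof}

Let $X$ stand for $\rk$ or for an element of $\dfh$. For $\vq\ne\vo$ we have
$[\rd(\vq-\vp),X(\vp)]=(\vq\wedge\vp)X(\vq)$. Using this at most twice, we see
that as operators on $T$,
\begin{equation}\label{spread}
X(\vp)=0\text{ for some }\vp\ne\vo\quad\Longrightarrow\quad
X(\vq)=0\text{ for all }\vq\ne\vo .
\end{equation}

\begin{prop}\label{Kzero}
We have $\CK T=0$. Hence $\CA=\CZ$.
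\end{prop}

\begin{proof}
The operators $\rk(\vp)$ lie in $\CZ$. Take $\vm=(1,0)$, $\vn=(0,1)$ and
$h=\theta^\vee$. By \eqref{br},
\[
[\,\rk(-\vm)h(\vm),\ \rk(-\vn)h(\vn)\,]=2\,\rk(-\vm)\,\rk(-\vn)\,\rk(\vm+\vn).
\]
The right side lies in $\CZ_{\vo}=\C$. The left side is a commutator of two
operators of degree zero, so it has trace zero on each $T(\vp)$. Thus both sides
vanish. By Lemma~\ref{key}, one of the three operators on the right is zero, and
\eqref{spread} finishes the proof.
\end{proof}

\subsection{The action of $\CR\ot\dfh$}

\begin{prop}\label{assoc}
There are operators $\tau_{\vm}\in\CA_{\vm}$, with $\tau_{\vo}=1$, such that for
all $\vm,\vn\in\Z^2$ and $h\in\dfh$ we have, on $T$,
\[
\tau_{\vm}\tau_{\vn}=\tau_{\vm+\vn},\qquad
[\rd(\vm),\tau_{\vn}]=(\vm\wedge\vn)\,\tau_{\vm+\vn},\qquad
h(\vm)=\lambda(h)\,\tau_{\vm}.
\]
\end{prop}

\begin{proof}
The operators $\sigma_{\vm}$ show that $\CA\ne\CA_{\vo}$. So by \eqref{spread}
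there is $h_*\in\dfh$ with $h_*(\vn)\ne0$ for all $\vn\ne\vo$. By
Lemma~\ref{key}, every $\CA_{\vn}$ is then spanned by one invertible operator.

Fix $\vm\ne\vo$. For $0\ne u\in\CA_{\vn}$, the logarithmic derivative
$u^{-1}[\rd(\vm),u]\in\CA_{\vm}$ depends only on $\vn$. It is additive in $\vn$
by the Leibniz rule. It vanishes for $\vn=\vm$, because
$[\rd(\vm),h_*(\vm)]=0$. Hence it equals $(\vm\wedge\vn)\tau_{\vm}$ for a unique
$\tau_{\vm}\in\CA_{\vm}$. With $\tau_{\vo}=1$, we get for all $\vm,\vn$
\begin{equation}\label{log}
[\rd(\vm),u]=(\vm\wedge\vn)\,\tau_{\vm}u\qquad(u\in\CA_{\vn}).
\end{equation}
Taking $u=h(\vn)$ gives
\begin{equation}\label{shift}
h(\vm+\vn)=\tau_{\vm}h(\vn)\qquad\text{if }\vm\wedge\vn\ne0\text{ or }\vm=\vo .
\end{equation}
So, given $\vm$ and $\vn$, for all $\vp$ outside finitely many lines we have
\[
\tau_{\vm}\tau_{\vn}h_*(\vp)=h_*(\vm+\vn+\vp)=\tau_{\vm+\vn}h_*(\vp).
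\]
This proves the first identity, and the second follows from \eqref{log}.

By \eqref{shift}, the scalar $\tau_{-\vn}h(\vn)$ takes the same value at any two
linearly independent vectors $\vn$. Hence there is $\lambda'\in\dfh^*$ with
$h(\vn)=\lambda'(h)\tau_{\vn}$ for all $\vn\ne\vo$. It remains to show that
$\lambda'=\lambda$. Let $\beta$ be a positive root and let $0\ne v\in T(\vo)$;
such a $v$ exists because the $\tau_{\vm}$ are invertible. As
$\dim V(\vo)<\infty$, there is a non-trivial finite relation
$\sum_{\vm}c_{\vm}\,x_{-\beta}(\vm)\tau_{-\vm}v=0$. Applying
$\tau_{\vn}x_\beta(-\vn)$ to it gives
\[
\lambda'(\beta^\vee)\sum_{\vm}c_{\vm}+(\lambda-\lambda')(\beta^\vee)\,c_{\vn}=0
\qquad\text{for all }\vn\in\Z^2 .
\]
The function $\vn\mapsto c_{\vn}$ is not constant, so
$\lambda(\beta^\vee)=\lambda'(\beta^\vee)$.
\end{proof}

\subsection{The action of $\CS$}\label{sec43}
Put $U=T(\vo)$ and $D_{\vm}=\tau_{-\vm}\rd(\vm)|_U$, so that $D_{\vo}=0$. By
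Proposition~\ref{assoc}, $T=\bigoplus_{\vn}\tau_{\vn}U$ and
\begin{equation}\label{dact}
\rd(\vm)\,\tau_{\vn}u=\tau_{\vm+\vn}(D_{\vm}+\vm\wedge\vn)u\qquad(u\in U).
\end{equation}
Since $T$ is irreducible, the $D_{\vm}$ act irreducibly on the finite
dimensional space $U$. In view of \eqref{dact} and $\CK T=0$, the last relation
of \eqref{br} is equivalent to
\begin{equation}\label{Drel}
[D_{\vm},D_{\vn}]=(\vm\wedge\vn)(D_{\vm+\vn}-D_{\vm}-D_{\vn}).
\end{equation}
The matrices $M(\vm)$ also satisfy \eqref{Drel}, as one sees from
$M(\vm)\bm w=(\vm\wedge\bm w)\,\vm$ for $\bm w\in\C^2$. The next result amounts
to the classification of irreducible jet modules in \cite{GL,BT}.

\begin{prop}\label{jet}
There are $\bm\gamma\in\C^2$ and an irreducible $\fsl_2$-module structure on $U$
such that $D_{\vm}=M(\vm)+\vm\wedge\bm\gamma$ on $U$ for all $\vm$.
\end{prop}

\begin{proof}
By \eqref{Drel}, $\chi(\vm)=\operatorname{tr}D_{\vm}$ satisfies
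$\chi(\vm+\vn)=\chi(\vm)+\chi(\vn)$ if $\vm\wedge\vn\ne0$ or $\vm=\vo$. Expanding
$\chi(\vm+\vn+\vp)$ in two ways, for $\vp$ outside finitely many lines, shows
that $\chi$ is additive. So $\chi(\vm)=(\dim U)\,\vm\wedge\bm\gamma$ for some
$\bm\gamma$. Subtracting $\vm\wedge\bm\gamma$ from $D_{\vm}$ preserves
\eqref{Drel}, so we may assume that all $D_{\vm}$ are traceless.

Put $t_i=\exp\xi_i$, and give functions of $(\xi_0,\xi_1)$ the Poisson bracket
$\{f,g\}=\partial_{\xi_0}f\,\partial_{\xi_1}g-\partial_{\xi_1}f\,\partial_{\xi_0}g$.
The functions $E_{\vm}=t^{\vm}-1-m_0\xi_0-m_1\xi_1$ with $\vm\ne\vo$ are
linearly independent, and
\[
\{E_{\vm},E_{\vn}\}=(\vm\wedge\vn)(t^{\vm}-1)(t^{\vn}-1)
=(\vm\wedge\vn)(E_{\vm+\vn}-E_{\vm}-E_{\vn}).
\]
So they span a Lie algebra $\CP$, and $\rho(E_{\vm})=D_{\vm}$ defines an
irreducible representation $\rho:\CP\to\fsl(U)$. Note that $\CP$ consists of the
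elements of $\CR\oplus\C\xi_0\oplus\C\xi_1$ vanishing to order at least $2$ at
$\xi=0$. Thus $\{\CP,\CP\}\subset\CP\cap\CR=\fm^2$, where $\fm$ is the ideal
$(t_0-1,t_1-1)$ of $\CR$.

The quadratic term of $E_{\vm}$ is $\frac12(m_0\xi_0+m_1\xi_1)^2$. Hence the
surjection $\CP\to\fsl_2$, $E_{\vm}\mapsto M(\vm)$, has as its kernel the ideal
$\CP_3$ of elements vanishing to order at least $3$. We must show that
$\rho(\CP_3)=0$. By (F3) it is enough to show that $\rho(\CP_3)$ is solvable.

Let $I=\{f\in\fm^2\mid\rho(\{f,\fm^2\})=0\}$. It contains $\fm^2\cap\ker\rho$,
so it has finite codimension in $\CR$ and $\{I,\fm^2\}\subset I$. For $f,g\in I$
and $h\in\fm^2$, the identities
\[
\{fg,h\}=\{f,gh\}+\{g,fh\},\qquad \{f,g\}h=\{f,gh\}-g\{f,h\}
\]
show first that $I$ is closed under multiplication, and then that $I$ contains
the ideal $J=\{I,I\}\fm^2$ of $\CR$. We have $\{\fm^2,J\}\subset J$ by the Jacobi
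and Leibniz identities. Also $J\ne0$, because $I$, having finite codimension,
contains non-constant polynomials $f(t_0)$ and $g(t_1)$, and $\{f,g\}\ne0$.

Let $p\ne(1,1)$ be a point of $(\C^\times)^2$. By the Chinese remainder theorem,
the differential at $p$ of an element $h\in\fm^2$ can be prescribed arbitrarily.
So the vector fields $\{h,\cdot\}$, which preserve $J$, span the tangent space
at $p$. If the least order of vanishing at $p$ of a non-zero element of $J$ were
positive, one of these vector fields would lower it. Hence $J$ has no common
zero other than $(1,1)$. By the Nullstellensatz, $\fm^q\subset J\subset I$ for
some $q$.

Bracketing with $\CP_3$ raises the order of vanishing at $\xi=0$, and all
brackets lie in $\CR$. So some term of the lower central series of $\CP_3$ lies
in $\fm^q\subset I$. As $\rho(I)$ is abelian, $\rho(\CP_3)$ is solvable.
\end{proof}

\subsection{Proof of Theorem \ref{hw1}}
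Since the $M(\vm)$ satisfy \eqref{Drel}, the formulas \eqref{tensor} define a
$\wt\fg$-module, and it clearly lies in $\cat$. A non-zero submodule contains a
highest weight vector for $\dg$, so it meets
$T_{U,\lambda,\bm\gamma,\bm\gamma'}$. This subspace generates the module. It is
also irreducible over $\wt\fg^0$. Indeed, as $\lambda\ne0$, a
$\wt\fg^0$-submodule has the form $\CR\ot U'$, and $U'$ is stable under the
matrices $M(\vm)$, which span $\fsl_2$. This proves the first assertion.

For the second, Propositions~\ref{Kzero}, \ref{assoc} and~\ref{jet}, together
with \eqref{dact}, say that $t^{\vn}\ot u\mapsto\tau_{\vn}u$ is an isomorphism of
$\wt\fg^0$-modules $T_{U,\lambda,\bm\gamma,\bm\gamma'}\to T$. Since $V$ is
determined by its top, the theorem follows. \qed

\section{Proof of Theorem \ref{hw2}}\label{sec5}

We prove both halves by working with the subalgebra
$\wh\fg=\wt\fg_-\oplus\wh\CH\oplus\wt\fg_+$, which omits $\rd_1$. The element
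$\rk_1$ acts as zero on every module below, so we compute modulo $\C\rk_1$. For
a $\wh\fg$-module, ``weight'' means $\fh$-weight.

\subsection{Loop subalgebras}
For $n\in\Z$ and $1\le i\le\ell$ put
\begin{align*}
e_i(n)&=x_{\al_i}(0,n),& f_i(n)&=x_{-\al_i}(0,n),& h_i(n)&=t_1^n\ot\al_i^\vee,\\
e_0(n)&=x_{-\theta}(1,n),& f_0(n)&=x_{\theta}(-1,n),&
h_0(n)&=t_1^n\rk_0-t_1^n\ot\theta^\vee .
\end{align*}
For each $i=0,\dots,\ell$ these elements span a subalgebra
$\fs_i\cong\C[t_1^{\pm1}]\ot\fsl_2$, and the $\fs_i$ together generate the core.
The following lemma is well known \cite{C,CP}.

\begin{lem}\label{loop}
Let $W$ be an irreducible $\fs_i$-module with a vector $v\ne0$ such that
$e_i(n)v=0$ and $h_i(n)v=\chi(n)v$ for all $n$. Then $\dim W<\infty$ if and only
if $\chi(n)=\sum_{a\in\C^\times}N_aa^n$ with $N_a\in\N$ almost all zero.
\end{lem}

\begin{proof}
Let $\dim W<\infty$. The annihilator of $W$ in $\fs_i$ is $J\ot\fsl_2$ for an
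ideal $J\subset\C[t_1^{\pm1}]$ of finite codimension. As $\fs_i$ is perfect,
(F3) applies, so $\C[t_1^{\pm1}]/J$ has no nilpotent elements other than $0$.
Thus $\fs_i$ acts through evaluation at finitely many points $a$, and $v$ is a
highest weight vector for the resulting sum of copies of $\fsl_2$. This gives
the formula for $\chi$. Conversely, if the formula holds, $W$ is a subquotient
of the tensor product of the evaluation modules of dimension $N_a+1$ at the
points $a$.
\end{proof}

Next set
\[
\rk'(n)=t_1^n\rk_0=n\,\rk(0,n)+\delta_{n,0}\rk_0,\qquad
\rd'(n)=n\,\rd(0,n)=-n^2t_1^n\rd_0 .
\]
For $\vm=(j,m)$ and $\vn=(-j,n)$ we have $\vm\wedge\vn=j(m+n)$, and so
\begin{equation}\label{opp}
\kappa(\vm,\vn)=j\,\rk'(m+n),\qquad
(\vm\wedge\vn)\,\rd(\vm+\vn)=j\,\rd'(m+n).
\end{equation}

\subsection{Existence of the integrable modules}
Let $\psi=\psi_{\bm\lambda,\bm a,\varphi}$ and $\Lambda=\psi|_{\fh}$. Let $\wh V$
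be the irreducible $\wh\fg$-module generated by a vector $v$ with $\wt\fg_+v=0$
and $yv=\psi(y)v$ for $y\in\wh\CH$. Its weights lie in
$\Lambda-\sum_i\N\al_i$, and $\wh V_\Lambda=\C v$.

\begin{prop}\label{finite}
The weight spaces of $\wh V$ are finite dimensional.
\end{prop}

\begin{proof}
We use the argument of \cite{BB,BZ}. By a \emph{family} we mean one of the
following functions of $n\in\Z$:
\[
x(j,n)\ \ (j\in\Z),\qquad \rk(j,n),\ \rd(j,n)\ \ (j\ne0),\qquad
\rk'(n),\ \rd'(n),
\]
where $x$ runs through a basis of weight vectors of $\dg$. There are finitely
many families of each weight, and the values of those of positive (negative)
weight span $\wt\fg_+$ ($\wt\fg_-$). By \eqref{br} and \eqref{opp}, the bracket
$[X(m),X'(n)]$ of two families is a finite sum of terms $P(m,n)X''(m+n)$, with
$P$ a polynomial and $X''$ a family. If $X$ has weight zero, then $\psi(X(n))$
is exp-polynomial by \eqref{psi}. In particular $\psi(\rd'(n))=-\varphi(n)$ for
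all $n$, including $n=0$.

Call a function on $\Z^p$ exp-polynomial if it is a finite sum of products
$g_1(n_1)\cdots g_p(n_p)$ of exp-polynomial functions. Let $\epsilon(w)v$ be the
component of $w\in\wh V$ in $\wh V_\Lambda$. We claim that, for any families
$X_1,\dots,X_p$, the function
\[
(n_1,\dots,n_p)\longmapsto\epsilon\big(X_1(n_1)\cdots X_p(n_p)v\big)
\]
is exp-polynomial. By induction on $p$, interchanging two adjacent factors
changes it by an exp-polynomial function. So we may put the factors of negative
weight on the left and those of positive weight on the right. The function is
then zero unless all factors have weight zero, in which case it is
$\prod_i\psi(X_i(n_i))$. This proves the claim.

Fix a weight $\Lambda-\eta\ne\Lambda$. There are finitely many words
$\bm X(\underline n)=X_1(n_1)\cdots X_p(n_p)$ of weight $-\eta$ in the negative
families, and finitely many words $\bm Y(\underline m)$ of weight $\eta$ in the
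positive ones. The vectors $\bm X(\underline n)v$ span $\wh V_{\Lambda-\eta}$. By
irreducibility, a vector $w$ in this space is determined by the functions
$\underline m\mapsto\epsilon(\bm Y(\underline m)w)$. By the claim, each
$\epsilon(\bm Y(\underline m)\bm X(\underline n)v)$ is a finite sum
$\sum_lG_l(\underline m)H_l(\underline n)$. So the functions attached to $w$ lie
in the span of finitely many $G_l$, independent of $w$.
\end{proof}

\begin{prop}\label{integrable}
Every $x_\al(\vm)$ acts locally nilpotently on $\wh V$.
\end{prop}

\begin{proof}
The $\fs_i$-module $\U(\fs_i)v$ is irreducible. Otherwise it would contain a
vector $w\ne0$ of weight $\Lambda-j\al_i$, $j>0$, killed by all $e_i(n)$. The
other root vectors of $\wt\fg_+$ kill $w$ for reasons of weight, so $w$ would
generate a proper submodule of $\wh V$.

Since $\psi(h_i(n))=\sum_s\lambda_s(\al_i^\vee)a_s^n$, Lemma~\ref{loop} shows
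that $\U(\fs_i)v$ is finite dimensional. So $f_i(0)$ acts nilpotently on $v$.
Being $\operatorname{ad}$-nilpotent on $\wh\fg$, it acts locally nilpotently on
$\wh V$. Thus $\wh V$ is an integrable $\fg$-module, and its set of weights is
invariant under the Weyl group of $\fg$ \cite[Proposition~3.7]{K}.

Let $\beta$ be a positive real root of $\fg$. For any weight $\nu$ and all large
$j$, $\nu+j\beta$ is not a weight. By reflection in $\beta$, the same holds for
$\nu-j\beta$. The $\fh$-weight of $x_\al(\vm)$ is a real root, so the
proposition follows.
\end{proof}

Let $\wt\fg$ act on $\C[t_1^{\pm1}]\ot\wh V$ by
\[
y(t_1^m\ot w)=t_1^{m+n}\ot yw,\qquad \rd_1(t_1^m\ot w)=(m+b)\,t_1^m\ot w,
\]
for $y\in\wh\fg$ of $\rd_1$-degree $n$. By the two propositions, this module is
integrable with finite dimensional weight spaces. The submodule generated by
$1\ot v$ has $\wt V(\psi,b)$ as a quotient. Since $\psi(\rk_0)>0$, we conclude
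that $\wt V(\psi,b)\in\cat$.

\subsection{Proof of Theorem \ref{hw2}}
The first assertion has just been proved. For the second, let $V\in\cat$ be an
irreducible module of type II, with top $T$ of weight $\Lambda$. By
integrability, $\Lambda(\al_i^\vee)\in\N$ for all $i$. If all these numbers were
zero, the triples $(e_i(-n),\al_i^\vee,f_i(n))$ would kill $T$. Then the ideal
$\wt\fg_c$ would kill $T$, and hence $V$. So $N=\Lambda(\al_i^\vee)>0$ for some
$i$. By (F1), $e_i(\pm1)^Nf_i(0)^N$ is an injective operator on $T$ of
$\rd_1$-degree $\pm N$.

The algebra $\mathcal B\subset\operatorname{End}T$ generated by $1$ and $\wh\CH$
is commutative and $\Z$-graded, and $T=\mathcal Bw$ for any homogeneous
$w\ne0$. The kernel and image of a homogeneous element of $\mathcal B$ are
$\wt\CH$-submodules, so such an element is zero or bijective. As at the end of
the proof of Lemma~\ref{key}, $\dim\mathcal B_n\le1$. Since
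$\mathcal B_{\pm N}\ne0$, the monoid $\{n\mid\mathcal B_n\ne0\}$ is $r\Z$ for
some $r>0$, and $\mathcal B\cong\C[t_1^{\pm r}]$ as graded algebras. Write the
image of $y\in\wh\CH_n$ as $\psi(y)t_1^n$. Then $T\cong L_{\psi,b}$ and
$V\cong\wt V(\psi,b)$ for some $b\in\C$. It remains to determine $\psi$.

Multiplication by $t_1^r$ on $T$ induces a $\wh\fg$-automorphism $z$ of the
induced module $\U(\wh\fg)\ot_{\U(\wh\CH\oplus\wt\fg_+)}T$. As $[\rd_1,z]=rz$,
it permutes the $\wt\fg$-submodules. So it preserves the maximal one and
descends to $V$. Consider the $\wh\fg$-module $\overline V=V/(z-1)V$. The
$x_\al(\vm)$ act locally nilpotently on it. Each of its weight spaces is spanned
by the images of $r$ weight spaces of the $\wt\fg$-module $V$, and so is finite
dimensional. Finally $\overline V_\Lambda=T/(z-1)T$ is spanned by a vector
$\bar v\ne0$ with
\[
\wt\fg_+\bar v=0,\qquad y\bar v=\psi(y)\bar v\quad(y\in\wh\CH).
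\]

For each $i$, the module $\U(\fs_i)\bar v$ has only the weights $\Lambda-j\al_i$
with $0\le j\le\Lambda(\al_i^\vee)$, so it is finite dimensional.
Lemma~\ref{loop}, applied to its irreducible quotient, gives
$\psi(h_i(n))=\sum_aN_{i,a}a^n$ with $N_{i,a}\in\N$. Let $a_1,\dots,a_k$ be the
points $a$ for which some $N_{i,a}$ is non-zero; $k\ge1$ because $N>0$. Define
$\lambda_s\in\fh^*$ by
\[
\lambda_s(\al_i^\vee)=N_{i,a_s},\qquad\lambda_s(\rd_0)=\psi(\rd_0)/k .
\]
The $\al_i^\vee$ form a basis of $\dfh\oplus\C\rk_0$, in which $\rk_0$ has
positive coordinates. Hence (c1), (c2) and the first three formulas of
\eqref{psi} hold.

It remains to show that $\varphi(n)=n^2\psi(t_1^n\rd_0)=-\psi(\rd'(n))$ is
exp-polynomial. The vectors $\rd(-1,j)\bar v$, $j\in\Z$, lie in one weight
space, so there is a non-trivial finite relation $\sum_jp_j\,\rd(-1,j)\bar v=0$.
Apply $\rd(1,m)$ to it. By \eqref{br} and \eqref{opp},
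\[
\sum_jp_j\,g(m+j)=0\quad\text{for all }m\in\Z,\qquad\text{where }
g(n)=-\varphi(n)+\mu n^2\psi(t_1^n\rk_0).
\]
So $g$ is exp-polynomial, and hence so is $\varphi$. Thus (c3) holds and
$\psi=\psi_{\bm\lambda,\bm a,\varphi}$. \qed

\end{document}
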